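\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Orders}{\mathcal{S}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{A Short Proof of the Order-Mass Identity by Row Replacement,\\
with a First-Step Proof of the Aldous-Broder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

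\begin{document}
\maketitle

\begin{abstract}
A covering random walk can discover the same spanning forest in many
orders. Zheng's order-mass identity evaluates the resulting sum over orders
as a principal cofactor, and it holds for any matrix with zero row sums
whose relevant minors are nonzero. In this paper, we give a one-page proof
of the identity under the same hypothesis. We replace the row of each
undiscovered vertex by the incidence vector of the edge to its parent. The
new matrix still has zero row sums, so its principal cofactors form a left
null vector, and this equation is the recursion satisfied by the sum over
orders. The argument treats one root and several roots together. For a
Markov chain, the same equation is the first-step equation of the walk,
which gives the extended Aldous-Broder theorem and the law of the stopped
forest in a few lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

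Spanning forests drawn at random serve as models for partitions of data
\cite{DuanRoy} and as Monte Carlo estimators for signals on graphs
\cite{Pilavci}. In both uses one needs to know exactly which law a sampler
produces. The two classical samplers are Wilson's algorithm \cite{Wilson},
which erases loops, and the algorithm of Aldous \cite{Aldous} and Broder
\cite{Broder}, which keeps the step by which a walk first reaches each
vertex.

To describe the law of the latter, take an irreducible chain on a finite
set $V$, with transition matrix $P$ and stationary distribution $\pi$. The
first-entrance edges of the chain started at $r$ form a tree $F$ rooted at
$r$. If $F_0$ is a fixed tree in which $v$ has parent $f(v)$, the extended
Aldous-Broder theorem states that
\begin{equation}\label{eq:ab}
\pr_r(F=F_0)\propto W(F_0):=\prod_{v\ne r}\pi_{f(v)}P_{f(v)v}.
\end{equation}
For reversible chains, \cite{Aldous,Broder} obtain this from a stationary
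chain on rooted trees. The general case is proved in \cite{HLT} through the
BEST theorem, and in \cite{FM} both by the stationary method and by a
combinatorial argument with heaps of cycles. As noted in \cite{FM}, the
obvious approach of summing over the order in which the vertices are found
seems hard to complete.

Zheng \cite{Zheng} recently completed it. He factors the joint probability
of a tree and an order $\tau$ into the tree weight and an order weight
$\omega_f(\tau)$, and proves that the order weights add up to one. This is
the single-root case of his \emph{order-mass identity}
\cite[Thm.~4.4]{Zheng}, which allows any number of roots and matrices with
entries of either sign. His proof is the only one we know of. It makes the
first vertex of the order a new root, and must then compare the cofactors
of two matrices of different sizes, each built from its own harmonic
extension and its own partition into trees. The comparison is a transfer
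lemma \cite[Lem.~5.2]{Zheng}. It needs an update formula for harmonic
extensions, a folding operation on matrices, and two evaluations of an
auxiliary determinant as a rank-one perturbation. The induction also tracks
the descendants of the new root, and a single root is handled in a
separate step.

Our observation is that this comparison becomes trivial if the matrices are
kept at full size. Given the set $U$ of discovered vertices, we keep the
rows indexed by $U$ and replace every other row $v$ by
$(e_v-e_{f(v)})^\top$. Discovering a vertex $w$ changes only row $w$, and
the principal cofactor at $w$ does not involve that row. Together with the
classical fact that the principal cofactors of a matrix with zero row sums
form a left null vector, this gives a recursion whose expansion is the sum
over orders.

The identity and the tree and forest laws are not new, and several
ingredients also have earlier sources. The null-vector fact is the
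algebraic form of the Markov chain tree theorem (see \cite{PitmanTang}).
It is used in \cite{Zheng}, as is the grouping of orders by their next
vertex. Cancelling ratios of successive minors is familiar from Lawler's
proof of Wilson's algorithm (see \cite{KRS}). The determinant in
Lemma~\ref{lem:rows}(c) below appears in
\cite[(6.4) and Rem.~SM3.1]{Zheng}, where it evaluates the weight of the
completions of a forest. What we add is the family of row-replaced
matrices, through which such determinants prove the identity itself.

This paper contributes the following.
\begin{enumerate}
\item We prove the order-mass identity at full strength in
Theorem~\ref{thm:main}, using only the adjugate formula and elementary row
and column operations.
\item We obtain a closed form for the probability of each initial segment
of the discovery order, given the tree, in Corollary~\ref{cor:prefix}.
\item We prove the law of the stopped covering walk, which contains
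\eqref{eq:ab}, by conditioning on one step of the chain in
Theorem~\ref{thm:stopped}.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and proves two textbook facts.
Section~\ref{sec:walk} recalls how the sum arises from the walk.
Sections~\ref{sec:identity} and~\ref{sec:proof} state and prove the
identity, and they do not depend on Section~\ref{sec:walk}.
Section~\ref{sec:consequences} returns to the walk, and
Section~\ref{sec:numerics} works through an example.

\section{Preliminaries}\label{sec:prelim}

The identity involves cofactors, harmonic extensions, and orderings of a
forest. We define them in the notation of \cite{Zheng}. In this section and
in Sections~\ref{sec:identity} and~\ref{sec:proof}, matrix entries may lie
in any field.

\subsection{Notation and a cofactor relation}

Let $V$ have $n\ge2$ elements. We abbreviate $V\setminus U$, $U\cup\{w\}$
and $U\setminus\{w\}$ to $U^c$, $U+w$ and $U-w$. The submatrix of $A$ with
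rows $R$ and columns $C$ is $A[R,C]$, and $A[U]:=A[U,U]$. An empty
determinant equals $1$. The vectors $e_v$ form the standard basis, and
$\one$ is their sum. The adjugate satisfies $\adj(A)A=\det(A)I$, and its
entry $\adj(A)_{vu}$ is the determinant of $A$ with row $u$ replaced by
$e_v^\top$. Its diagonal entries are the \emph{principal cofactors} of $A$.

\begin{lemma}[Principal cofactors form a null vector]\label{lem:null}
Let $A$ be a $V\times V$ matrix with $A\one=\zero$, and put
$c_u:=\det A[V-u]$. Then $c^\top A=\zero^\top$.
\end{lemma}

\begin{proof}
The difference $\adj(A)_{vu}-\adj(A)_{uu}$ is the determinant of $A$ with
row $u$ replaced by $(e_v-e_u)^\top$. That matrix annihilates $\one$, so
the difference is zero. Hence every row of $\adj(A)$ equals $c^\top$, and
$\adj(A)A=\det(A)I=0$ gives the claim.
\end{proof}

\subsection{Harmonic extensions}

Let $L$ be a $V\times V$ matrix, and let $U\subsetneq V$ be nonempty with
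$\det L[U]\ne0$. Put
\[
\Gamma^U:=-L[U]^{-1}L[U,U^c],\qquad
\tilde\Gamma^U:=\begin{pmatrix}\Gamma^U\\ I\end{pmatrix}.
\]
The \emph{harmonic extension map} $\tilde\Gamma^U$ has rows indexed by $V$
and columns by $U^c$, and $L[U,V]\,\tilde\Gamma^U=0$. We need only the
following instance of Cramer's rule.

\begin{lemma}\label{lem:cramer}
For $w\in U^c$, the vector $h:=(\tilde\Gamma^U_{sw})_{s\in U+w}$ satisfies
\[
L[U+w]\,h=\frac{\det L[U+w]}{\det L[U]}\,e_w .
\]
\end{lemma}

\begin{proof}
Column $w$ of $\tilde\Gamma^U$ vanishes outside $U+w$ and is annihilated by
$L[U,V]$. Thus $L[U+w]\,h=\sigma e_w$ for a scalar $\sigma$. Multiply by
$\adj(L[U+w])$ and take the entry at $w$. Since $h_w=1$, this gives
$\det L[U+w]=\sigma\det L[U]$.
\end{proof}

\subsection{Forests and growth orders}

Fix a nonempty set $B\subsetneq V$ of \emph{roots}, and let $k:=|B^c|$.

\begin{definition}[Parent map, root indicator, growth order]
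A map $f:B^c\to V$ is a \emph{$B$-parent map} if iterating it from any
vertex of $B^c$ eventually reaches $B$. Its edges $(f(v),v)$ form a
spanning forest with one root in each tree.
\begin{itemize}
\item[(a)] The \emph{root indicator} $M_f$ is the $B^c\times B$ matrix
whose entry $(v,r)$ is $1$ if $v$ lies in the tree of $r$, and $0$ if not.
\item[(b)] For an ordering $\tau=(\tau_1,\dots,\tau_k)$ of $B^c$, put
$B_\ell:=B\cup\{\tau_1,\dots,\tau_\ell\}$ for $0\le\ell\le k$. We call
$\tau$ a \emph{growth order}, and write $\tau\in\Orders_B(f)$, if
$f(\tau_\ell)\in B_{\ell-1}$ for $1\le\ell\le k$. A \emph{base} is any set
$B_\ell$ of any growth order.
\item[(c)] When the extensions involved exist, the \emph{order weight} of
a growth order is
\[
\omega_f(\tau):=\prod_{\ell=1}^{k-1}
\tilde\Gamma^{B_{\ell-1}}_{f(\tau_{\ell+1}),\tau_\ell}.
\]
\end{itemize}
\end{definition}

For $U\supseteq B$, let $\partial U:=\{v\in U^c:f(v)\in U\}$. This set is
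nonempty unless $U=V$, because following parents from a vertex of $U^c$
leads into $U$. The growth orders are therefore obtained by starting from
$U=B$ and repeatedly adding any vertex of $\partial U$. In particular, if
$U$ is a base and $w\in\partial U$, then $U+w$ is a base.

\section{The covering walk and the sum over orders}\label{sec:walk}

This section explains where the order weights come from. The calculation is
that of \cite[Sec.~3]{Zheng}, and we include it so that
Section~\ref{sec:consequences} is self-contained.

\subsection{The walk and its reversal}

Let $(X_t)$ be an irreducible chain on $V$ with transition matrix $P$ and
stationary distribution $\pi$, and let $\pr_r$ be its law from $X_0=r\in B$.
The steps that first enter the vertices of $B^c$ form the
\emph{first-entrance forest} $F_B$, and these vertices are reached in the
\emph{discovery order} $\tau(X)$. A parent is visited before its child, so
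$\tau(X)$ is a growth order of $F_B$. When $B=\{r\}$, we write $F$ for
$F_B$.

Whenever we discuss the walk, we take
\[
L:=I-P^*,\qquad P^*_{uv}:=\pi_vP_{vu}/\pi_u,\qquad
\lambda_v:=\det L[V-v].
\]
Then $L\one=\zero$ and $\pi^\top L=\zero^\top$. The chain almost surely
leaves each nonempty $U\subsetneq V$, so $P[U]^t\to0$ and $I-P[U]$ has
inverse $\sum_{t\ge0}P[U]^t$. Transposing and conjugating by
$\diag(\pi)[U]$ shows that $L[U]$ is invertible too, with
\begin{equation}\label{eq:green}
\sum_{t\ge0}\big(P[U]^t\big)_{su}
=\frac{\pi_u}{\pi_s}\big(L[U]^{-1}\big)_{us}.
\end{equation}
In particular, each $\lambda_v$ is nonzero and $L$ has rank $n-1$. By
Lemma~\ref{lem:null}, $\lambda$ is then a multiple of $\pi$, so
\begin{equation}\label{eq:rev}
P^*_{us}/\lambda_s=P_{su}/\lambda_u\qquad(s,u\in V).
\end{equation}

\subsection{The order decomposition}

Let $F_0$ be a forest with $B$-parent map $f$. For $U\supseteq B$, put
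$\rho_U:=\prod_{v\in U^c}P^*_{vf(v)}$.

\begin{proposition}[{\cite[Prop.~3.4]{Zheng}}]\label{prop:decomp}
For $r\in B$ and $\tau\in\Orders_B(f)$,
\[
\pr_r\big(F_B=F_0,\ \tau(X)=\tau\big)
=\frac{\rho_B}{\lambda_r}\,\adj(L[B])_{f(\tau_1),r}\;\omega_f(\tau).
\]
\end{proposition}

\begin{proof}
Put $\tau_0:=r$. The event requires, for each $\ell$, a path within
$B_{\ell-1}$ from $\tau_{\ell-1}$ to $f(\tau_\ell)$, followed by a step to
$\tau_\ell$. By \eqref{eq:green} and the definition of $P^*$, its
probability is
\[
\prod_{\ell=1}^k\frac{\pi_{\tau_\ell}}{\pi_{\tau_{\ell-1}}}\,
P^*_{\tau_\ell f(\tau_\ell)}
\big(L[B_{\ell-1}]^{-1}\big)_{f(\tau_\ell),\tau_{\ell-1}}
=\frac{\lambda_{\tau_k}\rho_B}{\lambda_r}\prod_{\ell=1}^k
\big(L[B_{\ell-1}]^{-1}\big)_{f(\tau_\ell),\tau_{\ell-1}}.
\]
By Lemma~\ref{lem:cramer}, a factor on the right with $\ell\ge2$ equals
$\tilde\Gamma^{B_{\ell-2}}_{f(\tau_\ell),\tau_{\ell-1}}
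\det L[B_{\ell-2}]/\det L[B_{\ell-1}]$. These factors multiply to
$\omega_f(\tau)\det L[B]/\lambda_{\tau_k}$, and the formula follows.
\end{proof}

\section{The order-mass identity}\label{sec:identity}

We now drop the probabilistic setting. Let $L$ be any $V\times V$ matrix
and $f$ any $B$-parent map. Apart from zero row sums, we ask only for
invertibility along the growth of this one forest, exactly as in
\cite[Assumption~4.1]{Zheng}.

\begin{assumption}\label{ass:hyp}
$L\one=\zero$, and $\det L[U]\ne0$ for every base $U\ne V$.
\end{assumption}

\begin{theorem}[Order-mass identity {\cite[Thm.~4.4]{Zheng}}]\label{thm:main}
Under Assumption~\ref{ass:hyp}, every root $r\in B$ satisfies
\begin{equation}\label{eq:main}
\sum_{\tau\in\Orders_B(f):\ f(\tau_1)=r}\omega_f(\tau)
=\det\big((I-\Gamma^BM_f)[B-r]\big).
\end{equation}
For $B=\{r\}$, this says that
$\sum_{\tau\in\Orders_B(f)}\omega_f(\tau)=1$.
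\end{theorem}

The left side of \eqref{eq:main} is called the \emph{order mass} at $r$.

\section{Proof of the order-mass identity}\label{sec:proof}

We first record three properties of the row-replaced matrices. The first
two give a recursion for the sum over orders, and the third identifies its
value.

\subsection{Replacing rows by parent edges}

For $B\subseteq U\subseteq V$, define the $V\times V$ matrix $A^U$ and its
principal cofactors by
\[
\text{row $v$ of }A^U:=
\begin{cases}
\text{row $v$ of }L,&v\in U,\\
(e_v-e_{f(v)})^\top,&v\in U^c,
\end{cases}
\qquad\qquad c^U_v:=\det A^U[V-v].
\]

\begin{lemma}[Row replacement]\label{lem:rows}
If $L\one=\zero$ and $B\subseteq U\subseteq V$, then
\begin{itemize}
\item[(a)] $c^U_w=c^{U+w}_w$ for $w\in U^c$;
\item[(b)] $\displaystyle\sum_{u\in U}c^U_uL_{us}
=\sum_{v\in U^c:\ f(v)=s}c^U_v$ for $s\in U$;
\item[(c)] $c^B_r=\det\big((L[B]+L[B,B^c]M_f)[B-r]\big)$ for $r\in B$.
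\end{itemize}
\end{lemma}

\begin{proof}
(a) The matrices $A^U$ and $A^{U+w}$ differ only in row $w$.

(b) Since $A^U\one=\zero$, Lemma~\ref{lem:null} gives
$(c^U)^\top A^U=\zero^\top$. Take the entry at $s$.

(c) In $A^B[V-r]$, add to the column of each root $u\ne r$ the columns of
the nonroots in its tree. The new column is zero in every row $v\in B^c$,
because $v$ and $f(v)$ lie in the same tree. The matrix is now block
triangular, with diagonal blocks $(L[B]+L[B,B^c]M_f)[B-r]$ and $A^B[B^c]$.
The second block is triangular with unit diagonal when $B^c$ is listed in a
growth order.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: orders with a given first vertex.} For a base $U$ and
$w\in\partial U$, put
\begin{equation}\label{eq:m}
m(U,w):=c^U_w/\det L[U].
\end{equation}
If $U+w=V$, then $A^U[V-w]=L[U]$ and $m(U,w)=1$. Otherwise, take
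Lemma~\ref{lem:rows}(b) for the set $U+w$, multiply it by
$\tilde\Gamma^U_{sw}$, and sum over $s\in U+w$. By Lemma~\ref{lem:cramer},
the result is
\[
\frac{\det L[U+w]}{\det L[U]}\,c^{U+w}_w
=\sum_{v\in\partial(U+w)}\tilde\Gamma^U_{f(v),w}\,c^{U+w}_v .
\]
Since $U+w$ is a base other than $V$, we may divide by $\det L[U+w]$.
Lemma~\ref{lem:rows}(a) then gives
\begin{equation}\label{eq:rec}
m(U,w)=\sum_{v\in\partial(U+w)}\tilde\Gamma^U_{f(v),w}\;m(U+w,v).
\end{equation}
Starting from $m(B,w)$, apply \eqref{eq:rec} $k-1$ times. Each application
chooses the next vertex of a growth order and supplies the next factor of
its weight, and the last value of $m$ is $1$. Hence
\begin{equation}\label{eq:first}
\sum_{\tau\in\Orders_B(f):\ \tau_1=w}\omega_f(\tau)
=\frac{c^B_w}{\det L[B]}\qquad(w\in\partial B).
\end{equation}

\emph{Step 2: summing over the children of $r$.} Replace the rows $L[B,V]$
by $L[B]^{-1}L[B,V]$. The row sums stay zero, and for each $U\supseteq B$
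the matrices $L[U]$ and $L[U,U^c]$ are multiplied on the left by the same
invertible matrix. So Assumption~\ref{ass:hyp}, the matrices $\Gamma^U$,
and both sides of \eqref{eq:main} are unaffected. We may thus assume that
$L[B]=I$, and hence $L[B,B^c]=-\Gamma^B$. Now \eqref{eq:first},
Lemma~\ref{lem:rows}(b) with $U=B$ and $s=r$, and Lemma~\ref{lem:rows}(c)
give, in turn,
\[
\sum_{\tau\in\Orders_B(f):\ f(\tau_1)=r}\omega_f(\tau)
=\sum_{w\in B^c:\ f(w)=r}c^B_w
=c^B_r
=\det\big((I-\Gamma^BM_f)[B-r]\big).\qedhere
\]
\end{proof}

\section{Consequences for the covering walk}\label{sec:consequences}

Let $P$, $L$ and $\lambda$ be as in Section~\ref{sec:walk}. All proper
principal submatrices of $L$ are invertible, so Assumption~\ref{ass:hyp}
holds for every forest.

\subsection{The tree and its discovery order}

With one root, the adjugate in Proposition~\ref{prop:decomp} equals $1$,
and the direct derivation of \eqref{eq:ab} finishes as in \cite{Zheng}.

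\begin{theorem}[Extended Aldous-Broder theorem {\cite[Thm.~3.4]{HLT}}]\label{thm:ab}
Every spanning tree $F_0$ rooted at $r$ satisfies
\[
\pr_r(F=F_0)=\frac{\rho_{\{r\}}}{\lambda_r}
=\frac{W(F_0)}{\lambda_r\prod_{v\ne r}\pi_v}.
\]
\end{theorem}

\begin{proof}
Sum Proposition~\ref{prop:decomp} over the growth orders and apply
Theorem~\ref{thm:main}. The second equality follows from
$\pi_vP^*_{vf(v)}=\pi_{f(v)}P_{f(v)v}$.
\end{proof}

The recursion \eqref{eq:rec} also evaluates partial sums. The case $j=n-1$
of the next statement is \cite[Thm.~6.2]{Zheng}.

\begin{corollary}[Initial segments of the discovery order]\label{cor:prefix}
Let $B=\{r\}$ and $W(F_0)>0$. For a growth order $\tau$ of $F_0$ and
$1\le j\le n-1$,
\[
\pr_r\big(\tau(X)\text{ begins with }\tau_1,\dots,\tau_j\mid F=F_0\big)
=m(B_{j-1},\tau_j)\prod_{\ell=1}^{j-1}
\tilde\Gamma^{B_{\ell-1}}_{f(\tau_{\ell+1}),\tau_\ell},
\]
where $m$ is the ratio of determinants \eqref{eq:m}.
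\end{corollary}

\begin{proof}
By Proposition~\ref{prop:decomp} and Theorem~\ref{thm:ab}, the conditional
probability of a growth order is its order weight. The orders that begin
with $\tau_1,\dots,\tau_j$ share the first $j-1$ factors of this weight.
Iterating \eqref{eq:rec} shows that the products of their remaining factors
sum to $m(B_{j-1},\tau_j)$.
\end{proof}

\subsection{The stopped covering walk}

For the forest law alone, one can bypass the orders altogether. The
following formula is the law in \cite[Thm.~6.5]{Zheng}, written in the
determinant form of \cite[(6.4)]{Zheng}. Our proof uses neither
Proposition~\ref{prop:decomp} nor Theorem~\ref{thm:main}, so the case
$B=\{r\}$ is a second proof of Theorem~\ref{thm:ab}.

\begin{theorem}[Law of the first-entrance forest]\label{thm:stopped}
For $r\in B$ and every forest $F_0$ with $B$-parent map $f$,
\[
\pr_r(F_B=F_0)
=\frac{\rho_B}{\lambda_r}\det\big((L[B]+L[B,B^c]M_f)[B-r]\big).
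\]
\end{theorem}

\begin{proof}
For $U\supseteq B$ and $s\in U$, let $p^U_s$ be the probability that the
chain started at $s$ first enters each $v\in U^c$ from $f(v)$. Conditioning
on the first step gives
\begin{equation}\label{eq:step}
p^U_s=\sum_{u\in U}P_{su}\,p^U_u
+\sum_{v\in U^c:\ f(v)=s}P_{sv}\,p^{U+v}_v .
\end{equation}
Since $L=I-P^*$, parts (a) and (b) of Lemma~\ref{lem:rows} give
\[
c^U_s=\sum_{u\in U}P^*_{us}\,c^U_u+\sum_{v\in U^c:\ f(v)=s}c^{U+v}_v .
\]
Multiply this by $\rho_U/\lambda_s$, write $\rho_U=P^*_{vs}\rho_{U+v}$ in
the last sum, and apply \eqref{eq:rev}. We find that
$q^U_s:=\rho_Uc^U_s/\lambda_s$ also satisfies \eqref{eq:step}.

We show that $p^U=q^U$ by downward induction on $|U|$. Both equal $\one$
for $U=V$. For $U\ne V$, the induction hypothesis and \eqref{eq:step} give
$(I-P[U])(p^U-q^U)=\zero$, and $I-P[U]$ is invertible. Taking $U=B$ and
$s=r$ and using Lemma~\ref{lem:rows}(c) proves the theorem.
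\end{proof}

\section{Numerical illustration}\label{sec:numerics}

We trace the proof on the signed matrix of \cite[Ex.~SM1.5]{Zheng},
\[
L=\begin{pmatrix}
3&-1&1&-2&-1\\
-1&3&-2&1&-1\\
1&-2&3&-1&-1\\
-1&-1&-1&3&0\\
-1&1&-1&-1&2
\end{pmatrix},
\qquad B=\{1,2\},\qquad
\Gamma^B=\frac18\begin{pmatrix}-1&5&4\\5&-1&4\end{pmatrix},
\]
with $f(3)=1$, $f(4)=3$ and $f(5)=2$. The ratios \eqref{eq:m} are
\[
m(B,3)=m(B,5)=\tfrac48,\quad
m(B+3,4)=\tfrac{-1}{13},\quad
m(B+3,5)=\tfrac{12}{13},\quad
m(B+5,3)=\tfrac{16}{16}.
\]
At $U=B$, the recursion \eqref{eq:rec} for $w=3$ and $w=5$ reads
\[
\tfrac48=1\cdot\tfrac{-1}{13}+\tfrac58\cdot\tfrac{12}{13},
\qquad\qquad
\tfrac48=\tfrac12\cdot1 .
\]
Each root has one child, so both order masses are $\frac12$. These are the
principal cofactors of
$I-\Gamma^BM_f=\frac12\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.

\section{Discussion}\label{sec:discussion}

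The order-mass identity and the first-entrance law both come from the
equation $(c^U)^\top A^U=\zero^\top$. For a Markov chain, this is the
balance equation of the walk that moves by $P^*$ inside $U$ and steps to
its parent outside $U$. Multiplying it by a harmonic extension gives the
recursion over orders, and reversing time gives the first-step equation of
the covering walk.

The proof also bears on two questions in \cite[Sec.~8]{Zheng}. The first
concerns the cost of sampling the discovery order of a given tree. By
Corollary~\ref{cor:prefix}, the order can be drawn one vertex at a time,
with $O(n^2)$ determinants and linear systems of size less than $n$ in
total. The second asks for a bijective proof of the identity. We do not
give one, but our argument suggests treating the single step
\eqref{eq:rec} first, since it involves only two bases at a time.

\end{document}
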